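\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\def\eps{\varepsilon}
\def\id{\mathrm{id}}
\def\ad{\mathrm{ad}}
\def\ot{{\otimes}}
\def\C{\mathbb{C}}
\def\cD{{\mathcal D}}
\def\rhom#1#2#3{{\rm Hom}_{#1}(#2,#3)}
\def\oan#1{\Omega^{#1}\!A}
\def\oa{\Omega A}
\def\obn#1{\Omega^{#1}\!B}
\def\ob{\Omega B}

\newcounter{blist}
\newenvironment{blist}{\begin{list}{{\rm(\alph{blist})}}{\usecounter{blist}
\leftmargin2.5em\labelwidth2em\labelsep0.5em\topsep0.6ex}}{\end{list}}

\swapnumbers
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{statement}[proposition]{}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Induction of hom-connections]{Induction of non-commutative connections of the second kind}
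\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All functorial procedures which induce hom-connections along a bimodule are classified, with no assumptions on the bimodule or on the differential graded algebras. Each procedure has an order, which is an ordinal. Brzezi\'nski's induction by differentiable bimodules accounts precisely for the orders zero and one. It is shown that every finite order is needed already for the de Rham calculus on the line, and that no ordinal bounds the orders needed in general. An existence criterion for smooth commutative algebras is given, and the curvature of every induced hom-connection is computed.
\end{abstract}
\maketitle

\section{Introduction}
A hom-connection with respect to a differential graded algebra $\oa$ is a right $A$-module $M$ with a map $\rhom A{\oan 1}M\to M$ obeying a Leibniz rule. This notion was introduced by Brzezi\'nski in \cite{Brz:con}. It extends the right connections of Manin \cite[Chapter~4]{Man:gau} and underlies the theory of non-commutative integral forms \cite{BrzElK:int}. The main theorem of \cite{Brz:con}, Theorem~2.7 there, transports hom-connections from one algebra to another: if a $(B,A)$-bimodule $E$ is {\em differentiable} in the sense of \cite{BegBrz:ser}, then a hom-connection on $M$ induces one on $\rhom AEM$.

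That theorem provides one construction under one sufficient condition. It does not say whether the condition is necessary, or whether there are other constructions. Subsequent work includes the descent of covariant hom-connections in Hopf--Galois extensions \cite{BrzElK:int} and, for finitely generated projective one-forms, the description of connections and bimodule connections as modules over algebras of differential operators \cite{BegBrz:dif}, \cite[Chapter~6]{BegMaj:qua}, \cite{Gho:hop}. The last of these papers also constructs inner homs of suitable bimodule connections. As far as we know, the hypothesis of the induction theorem has not been weakened.

The aim of this paper is to replace that hypothesis by a necessary and sufficient one, to find all induction procedures, and to show that they reach strictly more bimodules than the differentiable ones.

In Section~2 we construct the free hom-connection $TN$ on a module $N$, together with a filtration indexed by ordinals. The main result, Theorem~\ref{thm.main}, identifies functorial inductions along $E$ with right $A$-linear maps $E\to T(\obn 1\ot_BE)$ satisfying the left Leibniz rule. No finiteness, projectivity or density is assumed. The filtration assigns an order to each induction. This order is at most $n$ exactly when the induced hom-connection is a polynomial of degree at most $n$ in the original one, and the inductions of \cite{Brz:con} are exactly the affine ones. For inner and for semi-free calculi, every bimodule admitting an induction turns out to be differentiable.

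Section~3 shows how far this is from true in general. For a smooth commutative $A$ in characteristic zero, $E$ admits an induction of order at most $n$ if and only if it has a connection which is a differential operator of order at most $n$ over $A$ (Theorem~\ref{thm.smooth}). For each $n\geq 2$ this yields a bimodule over the affine line, free of finite rank on each side, which admits an induction of order $n$ and none of lower order (Example~\ref{ex.line}). Furthermore, for every ordinal $\alpha$ there is a bimodule which admits inductions, but none of order at most $\alpha$ (Theorem~\ref{thm.unbounded}). In Section~4 we compute the curvature for an arbitrary induction, which in \cite{Brz:con} is done for maps of differential graded algebras and for right linear connections, and we derive criteria for the preservation of flatness.

Several of the tools are borrowed. The construction of $TN$ is a variant of Ad\'amek's construction of free algebras \cite{Ada:fre}, and once it is available the bijection in Theorem~\ref{thm.main} is a Yoneda argument. For finitely generated projective $\oan 1$, the functor $T$ plays the role of tensoring with the algebra of \cite{BegBrz:dif}. The idea of treating maps into induced modules as differential operators is taken from Saito's work on right $\cD$-modules \cite{Sai:ind}. Differential operators of transfinite order, defined by iterated commutators, are studied by Positselski \cite{Pos:tor}; the filtration used here is a different one. The higher order connections of \cite{FloMan:hig}, which concern jets of a one-sided module, are also a different notion.

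We work over a field $k$, and $\ot$ stands for $\ot_k$. Algebras are associative and unital. Unless stated otherwise, $\oa$ and $\ob$ are arbitrary non-negatively graded differential graded algebras with degree-zero parts $A$ and $B$. The symbol ${\rm Hom}_A$ refers to right $A$-linear maps.

\section{Induction of hom-connections}

\begin{statement}\label{recall}
Following \cite[Definition~2.1]{Brz:con}, a {\em hom-connection} is a right $A$-module $M$ with a $k$-linear map $\nabla_0:\rhom A{\oan 1}M\to M$ such that
$$
\nabla_0(fa)=\nabla_0(f)a+f(da),\qquad\mbox{where }(fa)(\omega)=f(a\omega).
$$
The hom-connections on $M$, if there are any, form an affine space over the space of $A$-linear maps $\rhom A{\oan 1}M\to M$. A {\em morphism} $(M,\nabla_0)\to(M',\nabla'_0)$ is an $A$-linear map $u$ such that $u(\nabla_0(f))=\nabla'_0(u\circ f)$, for all $f$.

For $f\in\rhom A{\oan{n+1}}M$ and $\omega\in\oan n$ one sets $(f\omega)(\omega')=f(\omega\omega')$ and
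\begin{equation}\label{eq.higher}
\nabla_n(f)(\omega)=\nabla_0(f\omega)+(-1)^{n+1}f(d\omega).
\end{equation}
The {\em curvature} $F=\nabla_0\circ\nabla_1$ is right $A$-linear \cite[Proposition~3.3]{Brz:con}, and the hom-connection is {\em flat} if $F=0$. By \eqref{eq.higher}, a morphism satisfies $u(F(g))=F'(u\circ g)$.

For any vector space $N$, the module $\rhom kAN$, with $(pa)(a')=p(aa')$, has the hom-connection
\begin{equation}\label{eq.dual}
\nabla_0(f)(a)=-f(da)(1).
\end{equation}
It is flat, because $\nabla_n$ is, up to sign, composition with $d$ on $\rhom k{\oan{n+1}}N$; see \cite[2.9 and 3.7]{Brz:con}.
\end{statement}

\begin{definition}\label{def.ind}
Let $E$ be a $(B,A)$-bimodule. An {\em induction along $E$} assigns to each hom-connection $(M,\nabla_0)$ with respect to $\oa$ a hom-connection $(\rhom AEM,\nabla_0^E)$ with respect to $\ob$, in such a way that $\rhom AEu$ is a morphism whenever $u$ is.
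\end{definition}

We always identify $\rhom B{\obn n}{\rhom AEM}$ with $\rhom A{\obn n\ot_BE}M$.

Recall from \cite{BegBrz:ser} that a {\em differentiable bimodule} structure on $E$ consists of a left connection $\nabla^0:E\to\obn 1\ot_BE$ and a $(B,A)$-bimodule map $\sigma:E\ot_A\oan 1\to\obn 1\ot_BE$ such that $\nabla^0(ea)=\nabla^0(e)a+\sigma(e\ot_Ada)$. With $\sigma_e=\sigma(e\ot_A-)$, the formula of \cite[Theorem~2.7]{Brz:con} is
\begin{equation}\label{eq.old}
\nabla_0^E(f)(e)=\nabla_0(f\circ\sigma_e)-f(\nabla^0(e)).
\end{equation}

\begin{statement}\label{free}
Let $N$ be a right $A$-module. We define an increasing chain of right $A$-modules $T_\alpha N$, indexed by ordinals. Put $T_{<0}N=0$ and $T_{<\alpha}N=\bigcup_{\beta<\alpha}T_\beta N$ for $\alpha>0$. As a vector space,
$$
T_\alpha N=N\oplus\rhom A{\oan 1}{T_{<\alpha}N},
$$
and the pair $(v,f)$ is written $v+\nabla(f)$. This space contains all the earlier ones. The action is
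\begin{equation}\label{eq.action}
(v+\nabla(f))a=va+\nabla(fa)-f(da),
\end{equation}
where $f(da)\in T_{<\alpha}N\subseteq T_\alpha N$. It extends the action on $T_{<\alpha}N$, which is given by the same formula. It is unital since $d1=0$, and associative since
$$
(\nabla(f)a)a'=\nabla(faa')-f(a\,da')-f(da)a'=\nabla(faa')-f(d(aa')).
$$

Choose an infinite regular cardinal $\kappa$ such that the right module $\oan 1$ is generated by fewer than $\kappa$ elements. Each $A$-linear map $\oan 1\to T_{<\kappa}N$ has its image in some $T_\beta N$ with $\beta<\kappa$. Hence $T_\kappa N=T_{<\kappa}N$, and the chain is constant from there on. Its union $TN$ satisfies
\begin{equation}\label{eq.dec}
TN=N\oplus\nabla\left(\rhom A{\oan 1}{TN}\right)
\end{equation}
as a vector space, with $\nabla$ injective. By \eqref{eq.action}, $(TN,\nabla)$ is a hom-connection, and $N=T_0N$ is an $A$-submodule. The {\em order} of $t\in TN$ is the least $\alpha$ such that $t\in T_\alpha N$. If $\oan 1$ is finitely generated, then every element has finite order.
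\medskip

\noindent{\bf Proposition.} {\em For any hom-connection $(M,\nabla_0)$, every $A$-linear map $\varphi:N\to M$ extends to a unique morphism $\widehat\varphi:TN\to M$.}

\begin{proof}
An extension must satisfy
\begin{equation}\label{eq.hat}
\widehat\varphi(v+\nabla(f))=\varphi(v)+\nabla_0(\widehat\varphi\circ f).
\end{equation}
If $\widehat\varphi$ is defined and $A$-linear on $T_{<\alpha}N$, then \eqref{eq.hat} extends it uniquely to $T_\alpha N$. The extension is $A$-linear, because
$$
\widehat\varphi(\nabla(f)a)=\nabla_0((\widehat\varphi\circ f)a)-(\widehat\varphi\circ f)(da)=\nabla_0(\widehat\varphi\circ f)a.
$$
The assertion follows by transfinite induction.
\end{proof}
\end{statement}

\begin{statement}\label{functor}
By uniqueness, $\varphi\mapsto\widehat\varphi$ is $k$-linear, and $\widehat{u\circ\varphi}=u\circ\widehat\varphi$ for every morphism $u$. An $A$-linear map $\psi:N\to N'$ extends to the morphism
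$$
T\psi:TN\to TN',\qquad v+\nabla(f)\mapsto\psi(v)+\nabla(T\psi\circ f).
$$
Thus $T$ is a $k$-linear functor which preserves the filtration, and $\widehat{\varphi\circ\psi}=\widehat\varphi\circ T\psi$. In particular, if $N$ is a $(B,A)$-bimodule, then so are $TN$ and all the $T_\alpha N$.

Let $\eps:TN\to N$ be the $k$-linear projection given by \eqref{eq.dec}. It is natural in $N$. Let $\iota:N\to\rhom kAN$ be the $A$-linear map $\iota(v)(a)=va$, and put
$$
\rho=\widehat\iota:TN\to\rhom kAN.
$$
The values of \eqref{eq.dual} vanish at $1$, so $\rho(t)(1)=\eps(t)$. As $\rho$ is $A$-linear,
\begin{equation}\label{eq.rho}
\rho(t)(a)=\eps(ta).
\end{equation}
\end{statement}

\begin{statement}\label{first}
Let $X$ be a right $A$-module. Comparison of components in \eqref{eq.action} shows that the $A$-linear maps $h:X\to T_1N$ are in bijection with pairs $(p,q)$, where $p:X\to N$ is $k$-linear, $q\in\rhom A{X\ot_A\oan 1}N$, and
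\begin{equation}\label{eq.pq}
p(xa)=p(x)a-q(x\ot_Ada).
\end{equation}
The bijection is given by $h(x)=p(x)+\nabla(q(x\ot_A-))$.

Write $\mu:\oan 1\ot_A\oan 1\to\oan 2$ for the product. If $g\in\rhom A{\oan 2}N$ is viewed as a map into $TN$, then, by \eqref{eq.higher}, $\nabla_1(g):\oan 1\to T_1N$ corresponds to the pair $(g\circ d,g\circ\mu)$.
\end{statement}

\begin{statement}\label{degree}
The finite part of the filtration has an intrinsic meaning. For a map $\Phi$ from an affine space to a vector space, put $\Delta_\lambda\Phi(x)=\Phi(x+\lambda)-\Phi(x)$. We say that $\Phi$ has {\em degree at most $n$} if $\Delta_{\lambda_0}\cdots\Delta_{\lambda_n}\Phi=0$ for all vectors $\lambda_0,\ldots,\lambda_n$. Degree at most $-1$ means $\Phi=0$.
\medskip

\noindent{\bf Lemma.} {\em Let $n\geq0$ be an integer. An element $t\in TN$ belongs to $T_nN$ if and only if, for every $A$-linear map $\varphi:N\to M$, the element $\widehat\varphi(t)$ has degree at most $n$ as a function of the hom-connection on $M$.}

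\begin{proof}
Given a function $G$ of $\nabla_0$ with values in $\rhom A{\oan 1}M$, set $\Psi_G(\nabla_0)=\nabla_0(G(\nabla_0))$. Then
$$
\Delta_\lambda\Psi_G(\nabla_0)=\Psi_{\Delta_\lambda G}(\nabla_0)+\lambda(G(\nabla_0+\lambda)).
$$
By induction, $\Psi_G$ has degree at most $n$ if $G$ has degree at most $n-1$. The ``only if'' part now follows from \eqref{eq.hat} by induction on $n$.

For the converse, put
$$
M_0=TN,\qquad M_{j+1}=T\left(\rhom A{\oan 1}{M_j}\right),\qquad M=M_0\oplus\cdots\oplus M_{n+1},
$$
and let $\varphi$ be the inclusion of $N$ in $M_0$. Denote by $\nabla_0$ the direct sum of the free hom-connections. For $0\leq j\leq n$, let $\lambda_j$ be the $A$-linear map
$$
\rhom A{\oan 1}M\to\rhom A{\oan 1}{M_j}\subseteq M_{j+1}\subseteq M.
$$
For $S\subseteq\{0,\ldots,n\}$, let $u^S_j:TN\to M_j$ be the components of the extension $\widehat\varphi$ formed with respect to $\nabla_0+\sum_{j\in S}\lambda_j$. By \eqref{eq.hat}, $u_0^S=\id$ and
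\begin{equation}\label{eq.comp}
u^S_{j+1}(v+\nabla(f))=
\begin{cases}
u_j^S\circ f+\nabla(u^S_{j+1}\circ f),& j\in S,\\
\nabla(u^S_{j+1}\circ f),& j\notin S.
\end{cases}
\end{equation}
Transfinite induction shows that $u^S_{j+1}=0$ if $j\notin S$ or $u^S_j=0$. Hence $u^S_{n+1}=0$ unless $S=\{0,\ldots,n\}$. For this $S$ we omit the superscript. The last component of $\Delta_{\lambda_0}\cdots\Delta_{\lambda_n}\widehat\varphi(t)$, evaluated at $\nabla_0$, is therefore $u_{n+1}(t)$, and it vanishes by hypothesis.

It remains to prove that $\ker u_j\subseteq T_{<j}N$. This is clear for $j=0$. If $u_{j+1}(v+\nabla(f))=0$, then applying $\eps$ to \eqref{eq.comp} gives $u_j\circ f=0$. By induction, $f$ has values in $T_{<j}N$, so $v+\nabla(f)\in T_jN$.
\end{proof}
\end{statement}

\begin{statement}\label{thm.main}
By a {\em generalised bimodule connection} on a $(B,A)$-bimodule $E$ we mean a right $A$-linear map $D:E\to T(\obn 1\ot_BE)$ such that, for all $b\in B$ and $e\in E$,
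\begin{equation}\label{eq.D}
D(be)=bD(e)+db\ot_Be.
\end{equation}
Its {\em order} is the least $\alpha$ such that $D(E)\subseteq T_\alpha(\obn 1\ot_BE)$. Since $\eps$ is left $B$-linear, $\eps\circ D$ is a left connection on $E$, called the {\em underlying connection} of $D$.
\medskip

\noindent{\bf Theorem.} {\em Let $\oa$ and $\ob$ be differential graded algebras, and let $E$ be a $(B,A)$-bimodule.
\begin{blist}
\item The formula
$$
\nabla_0^D(f)=-\widehat f\circ D,\qquad f\in\rhom A{\obn 1\ot_BE}M,
$$
defines a bijection between generalised bimodule connections on $E$ and inductions along $E$.
\item For an integer $n\geq0$, $D$ has order at most $n$ if and only if, for every $M$, the map $\nabla_0\mapsto\nabla_0^D$ has degree at most $n$.
\item The formula $D(e)=\nabla^0(e)-\nabla(\sigma_e)$ defines a bijection between differentiable bimodule structures on $E$ and generalised bimodule connections of order at most one. The associated induction is \eqref{eq.old}. Consequently, an induction comes from a differentiable bimodule if and only if it is affine in $\nabla_0$ for every $M$, and it then determines $(\nabla^0,\sigma)$.
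\end{blist}}

\begin{proof}
Write $N=\obn 1\ot_BE$, and let $\eta:N\to TN$ be the inclusion.

(a) For any $A$-linear $D:E\to TN$, the map $\nabla^D_0(f)$ is $A$-linear and depends $k$-linearly on $f$. Since $fb$ is the composite of $f$ with left multiplication by $b$, we have $\widehat{fb}(t)=\widehat f(bt)$ by \ref{functor}. Therefore
\begin{equation}\label{eq.defect}
\left(\nabla^D_0(fb)-\nabla^D_0(f)b-f(db)\right)(e)=\widehat f\left(D(be)-bD(e)-db\ot_Be\right).
\end{equation}
Thus \eqref{eq.D} makes $\nabla^D_0$ a hom-connection. The equality $\widehat{u\circ f}=u\circ\widehat f$ shows that morphisms are preserved, so $D$ defines an induction.

Conversely, given an induction, apply it to $(TN,\nabla)$ and set
$$
D=-\nabla^E(\eta)\in\rhom AE{TN}.
$$
For any hom-connection $(M,\nabla_0)$ and any $f\in\rhom ANM$, the map $\rhom AE{\widehat f\,}$ is a morphism. Hence
$$
\nabla_0^E(f)=\nabla_0^E(\widehat f\circ\eta)=\widehat f\circ\nabla^E(\eta)=-\widehat f\circ D.
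$$
As $\widehat\eta=\id$, equation \eqref{eq.defect} with $f=\eta$ gives \eqref{eq.D}. For the same reason $D$ is the only map which produces the given induction.

(b) Apply Lemma~\ref{degree} to each $t=D(e)$.

(c) Use \ref{first} with $X=E$ and $(p,q)=(\nabla^0,-\sigma)$. Condition \eqref{eq.pq} becomes $\nabla^0(ea)=\nabla^0(e)a+\sigma(e\ot_Ada)$. The two components of \eqref{eq.D} say that $\nabla^0$ is a left connection and that $\sigma$ is left $B$-linear. This proves the bijection, and \eqref{eq.hat} turns $-\widehat f(D(e))$ into \eqref{eq.old}. Formula \eqref{eq.old} is affine in $\nabla_0$, and an affine induction has order at most one by (b).
\end{proof}

From now on the {\em order of an induction} is the order of the corresponding $D$.
\end{statement}

\begin{statement}\label{reduce}
A bimodule may admit inductions of several orders. Whether the order can always be lowered is a property of $\oa$.
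\medskip

\noindent{\bf Proposition.} {\em For a given $\oa$ and an ordinal $\alpha$, the following are equivalent.
\begin{blist}
\item For every $\ob$, each $(B,A)$-bimodule which admits an induction admits one of order at most $\alpha$.
\item For every algebra $C$ and every $(C,A)$-bimodule $N$, there is a bimodule map $r:TN\to T_\alpha N$ which is the identity on $N$.
\end{blist}}

\begin{proof}
If (b) holds, take $C=B$ and $N=\obn 1\ot_BE$. Then $r\circ D$ is a generalised bimodule connection whenever $D$ is.

Assume (a). Let $B$ be the algebra of lower triangular $2\times2$ matrices over $C$, with matrix units $e_{11},e_{21},e_{22}$. Let $\obn 1=Ce_{21}$, let $d:B\to\obn 1$ be the projection onto the off-diagonal part, which is a derivation, and put $\obn n=0$ for $n\geq2$. Take $E=N\oplus TN$. Here $e_{11}$ and $e_{22}$ act as the two projections, and $e_{21}(v,t)=(0,v)$.

As a right $B$-module $\obn 1\simeq e_{11}B$, so $\obn 1\ot_BE\simeq N$ by $e_{21}\ot_B(v,t)\mapsto v$. On this module $e_{22}$ acts as the identity, while $e_{11}$ and $e_{21}$ act as zero. Taking $b$ in $Ce_{11}$, $Ce_{22}$ and $Ce_{21}$ in turn, one finds that \eqref{eq.D} holds if and only if $D(v,t)=r(t)$, where $r:TN\to TN$ is left $C$-linear and is the identity on $N$. The choice $r=\id$ shows that $E$ admits an induction. An induction of order at most $\alpha$ gives the map required in (b).
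\end{proof}
\end{statement}

\begin{corollary}\label{cor.converse}
Suppose that $E$ admits an induction.
\begin{blist}
\item If $\oan 1$ is inner, then $E$ has a right $A$-linear left connection.
\item If $\mu:\oan 1\ot_A\oan 1\to\oan 2$ is bijective, in particular if $\oa$ is semi-free, then $E$ has a differentiable bimodule structure.
\end{blist}
\end{corollary}

\begin{proof}
Let $N$ be a $(C,A)$-bimodule. It suffices to find a hom-connection on $T_0N$, respectively $T_1N$, for which $C$ acts by morphisms. The extension of the inclusion of $N$ is then $C$-linear by uniqueness, and Proposition~\ref{reduce} applies.

(a) If $da=a\Xi-\Xi a$, use the hom-connection $f\mapsto f(\Xi)$ of \cite[Example~2.5]{Brz:con}.

(b) Let $h:\oan 1\to T_1N$ correspond to $(p,q)$ as in \ref{first}, and put $g_h=q\circ\mu^{-1}$. Then $h-\nabla_1(g_h)$ has values in $N$. Hence $\nabla(h)-F(g_h)\in T_1N$, where $F$ is the curvature of $TN$. The map $h\mapsto F(g_h)$ is right $A$-linear and commutes with the action of $C$. Thus $h\mapsto\nabla(h)-F(g_h)$ is the required hom-connection.
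\end{proof}

\section{Inductions of higher order}

\begin{statement}\label{thm.smooth}
Let $A$ be commutative, and let $I$ be the kernel of the product $A\ot A\to A$. This ideal is generated by the elements $c_a=1\ot a-a\ot1$. Take for $\oan 1$ the module $I/I^2$ of K\"ahler differentials, with $da$ the class of $c_a$. For an $A$-module $N$, the algebra $A\ot A$ acts on $\rhom kAN$ by
$$
((a\ot a')p)(x)=p(a'x)a.
$$
The submodule $Q_nN$ annihilated by $I^{n+1}$ consists of the differential operators $A\to N$ of order at most $n$ in the sense of Grothendieck \cite[16.8]{Gro:ega}. Note that $Q_{-1}N=0$ and $Q_0N=\iota(N)$.

For a left connection $\nabla^0$ on a $(B,A)$-bimodule $E$, write $\nabla^0_e(a)=\nabla^0(ea)$. We say that $\nabla^0$ has {\em order at most $n$ over $A$} if every $\nabla^0_e$ lies in $Q_n(\obn 1\ot_BE)$. Equivalently, all $(n+1)$-fold commutators of $\nabla^0$ with right multiplications vanish.
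\medskip

\noindent{\bf Theorem.} {\em Assume that $k$ has characteristic zero and that $\oan 1=I/I^2$ is a projective $A$-module. Let $\ob$ be arbitrary, and let $E$ be a $(B,A)$-bimodule.
\begin{blist}
\item For an integer $n\geq0$, $E$ admits an induction of order at most $n$ if and only if it has a left connection of order at most $n$ over $A$.
\item If $\oan 1$ is also finitely generated, then $E$ admits an induction if and only if it has a left connection $\nabla^0$ such that each $\nabla^0_e$ is a differential operator of some finite order.
\end{blist}
In both cases every such connection underlies a generalised bimodule connection, which in case {\rm(a)} has order at most $n$.}

\begin{proof}
The hom-connection \eqref{eq.dual} satisfies
$$
c_a\nabla_0(g)=\nabla_0(c_a\circ g)-g(da).
$$
By induction on $n$, $\nabla_0(g)\in Q_nN$ whenever $g$ has values in $Q_{n-1}N$. Hence $\rho(T_nN)\subseteq Q_nN$. If $\nabla^0=\eps\circ D$, then $\nabla^0_e=\rho(D(e))$ by \eqref{eq.rho}. This proves the necessity in (a). It also proves it in (b), where every element of $TN$ has finite order.

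For the sufficiency we construct $A$-linear maps $s_n:Q_nN\to T_nN$, natural in $N$ and each extending the previous one, such that
\begin{equation}\label{eq.s}
s_n(\iota(v))=v,\qquad \eps(s_n(p))=p(1).
\end{equation}
The construction is an algebraic form of the radial gauge, and it uses an Euler vector field along the diagonal.

By projectivity, $I\to I/I^2$ has a section $\xi$ which is linear for the action of $1\ot A$. For $p\in Q_nN$ define
$$
h_p\in\rhom A{\oan 1}{Q_{n-1}N},\quad h_p(\omega)=-\xi(\omega)p,\qquad \Theta(p)=\nabla_0(h_p)\in Q_nN.
$$
Identify $p$ with the $(A\ot1)$-linear map $(A\ot A)/I^{n+1}\to N$, $c\mapsto(cp)(1)$. Then $\Theta$ is composition with the map induced by
$$
\theta:A\ot A\to I,\qquad \theta(a\ot a')=(a\ot1)\xi(da').
$$
The map $\theta$ is a derivation of $A\ot A$ which vanishes on $A\ot1$ and induces the identity on $I/I^2$. It therefore acts on $I^m/I^{m+1}$ as multiplication by $m$, and so it is bijective on $I/I^{n+1}$. Since $A\ot A=(A\ot1)\oplus I$, every element of $Q_nN$ can be written as $\iota(v)+\Theta(p)$, where $v$ is its value at $1$ and $p\in Q_nN$ is unique modulo $Q_0N$.

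As $h_p=0$ for $p\in Q_0N$, we may set $s_{-1}=0$ and
$$
s_n(\iota(v)+\Theta(p))=v+\nabla(s_{n-1}\circ h_p).
$$
Inductively, $s_n$ is natural in $N$, extends $s_{n-1}$ and satisfies \eqref{eq.s}. To check its $A$-linearity, note that $h_pa=h_{pa}$, whence $\Theta(p)a=\Theta(pa)-h_p(da)$. By the $A$-linearity of $s_{n-1}$ and by \eqref{eq.action},
$$
s_n(\Theta(p)a)=\nabla((s_{n-1}\circ h_p)a)-(s_{n-1}\circ h_p)(da)=s_n(\Theta(p))a.
$$

Let $s$ be the union of the $s_n$, for $N=\obn 1\ot_BE$, and define $D(e)=s(\nabla^0_e)$. We have
$$
\nabla^0_{ea}=\nabla^0_e\,a,\qquad \nabla^0_{be}=b\,\nabla^0_e+\iota(db\ot_Be).
$$
Hence $D$ is $A$-linear, and \eqref{eq.D} follows from the naturality of $s$ and from \eqref{eq.s}. Furthermore $\eps\circ D=\nabla^0$, and $D$ has order at most $n$ if $\nabla^0$ does.
\end{proof}
\end{statement}

\begin{example}\label{ex.line}
Let $k$ have characteristic zero, and take $A=k[x]$ and $B=k[y]$ with their de Rham calculi. Fix $n\geq2$. Let $E$ be the free left $B$-module on $e_0,\ldots,e_n$, with the right $A$-action
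$$
e_0x=ye_0+y^2e_1,\qquad e_ix=ye_i+ye_{i+1}\quad(0<i<n),\qquad e_nx=ye_n.
$$
We claim that {\em $E$ admits an induction of order $n$ and none of lower order}. In particular, $E$ has no differentiable bimodule structure.

Define $B$-linear operators $J$ and $K$ by $Je_i=e_{i+1}$ for $0<i<n$ and $Ke_0=e_1$, both being zero on the other basis elements. Put $Z=J+yK$. Then $x$ acts as $X=y+yZ$. Since $Z$ is nilpotent, $(X-y)^{n+1}=0$ and $\det a(X)=a(y)^{n+1}$ for $a\in A$. So $E$ is finitely generated and torsion-free, hence free, over $A$ as well.

Identify $\obn 1\ot_BE$ with $E$ by means of $dy$. The connections on $E$ are the operators $\nabla^0=\frac{d}{dy}+\Gamma$, where $\Gamma$ is a matrix over $B$. The commutator
$$
[\nabla^0,X]=1+Z+yK-y\,\ad_Z(\Gamma)
$$
is $B$-linear, and $\ad_X=y\,\ad_Z$ on $B$-linear operators. Hence, for $m\geq1$, $\nabla^0$ has order at most $m$ over $A$ if and only if $\ad_Z^m(K)=\ad_Z^{m+1}(\Gamma)$. Since $KJ=K^2=0$, this condition reads
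$$
J^mK=\ad_Z^{m+1}(\Gamma).
$$
For $m=n$ it holds with $\Gamma=0$, because $J^n=0$. For $m=n-1$, put $y=0$ and apply both sides to $e_0$. The left side gives $e_n$. As $Je_0=0$, the right side gives $J^n\Gamma(0)e_0=0$. Thus no connection has order at most $n-1$, and the claim follows from Theorem~\ref{thm.smooth}.
\end{example}

\begin{statement}\label{trees}
To treat infinite orders we need a combinatorial fact. Let $\alpha$ be an ordinal. An {\em $\alpha$-tree} on a cardinal $\kappa$ is a set $W$ of finite words in the alphabet $\kappa$, closed under initial segments, with a function $r$ from $W$ to the ordinals not exceeding $\alpha$, such that:
\begin{blist}
\item $r(wi)<r(w)$ whenever $i$ is a letter and $wi\in W$;
\item every finite subset of $\kappa$ is listed, without repetitions, by a word in $W$.
\end{blist}
We use the following consequence of the Erd\H os--Rado theorem \cite{ErdRad:par}. Given an integer $m\geq1$, a set of colours and a cardinal $\nu$, there is a cardinal $\nu'$ such that every colouring of the $m$-element subsets of a set of cardinality at least $\nu'$ is constant on the $m$-element subsets of some subset of cardinality $\nu$. The way it is applied below follows Morley's argument for omitting types \cite{Mor:omi}.
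\medskip

\noindent{\bf Lemma.} {\em For every $\alpha$ there is a cardinal which carries no $\alpha$-tree.}

\begin{proof}
Suppose that every cardinal carries an $\alpha$-tree. For any such tree, extend $r$ by a new symbol $*$ outside $W$. Colour a subset $\{i_1<\cdots<i_m\}$ by the function $\tau\mapsto r(i_{\tau(1)}\cdots i_{\tau(m)})$ on the permutations of $\{1,\ldots,m\}$. The possible colours lie in a set which depends only on $m$ and $\alpha$.

Call a sequence of colours $(\gamma_1,\ldots,\gamma_m)$ {\em large} if the following holds for every cardinal $\nu$. There are an $\alpha$-tree on some $\kappa$ and a set $H\subseteq\kappa$ of cardinality at least $\nu$, all of whose $l$-element subsets have colour $\gamma_l$, for $l=1,\ldots,m$.

The empty sequence is large. Every large sequence has a large extension by one term. Otherwise each candidate $\gamma_{m+1}$ would fail for some cardinal, and we could choose $\nu$ above all these cardinals. Take the corresponding $\nu'$ for $(m+1)$-element subsets, and a set $H$ of cardinality at least $\nu'$ as in the definition of largeness. It has a subset of cardinality $\nu$ whose $(m+1)$-element subsets all have the same colour, which contradicts the choice of $\nu$.

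We obtain a sequence $\gamma_1,\gamma_2,\ldots$ with large initial segments. The finite sets $V_m=\{\tau\;|\;\gamma_m(\tau)\neq*\}$ are non-empty by (b). For $\tau\in V_{m+1}$, let $\tau'$ be the permutation which records the relative order of $\tau(1),\ldots,\tau(m)$. By closure under initial segments and by (a), $\tau'\in V_m$ and $\gamma_{m+1}(\tau)<\gamma_m(\tau')$. K\"onig's lemma gives $\tau_m\in V_m$ with $\tau_{m+1}'=\tau_m$ for all $m$. The ordinals $\gamma_m(\tau_m)$ then decrease strictly, which is impossible.
\end{proof}
\end{statement}

\begin{theorem}\label{thm.unbounded}
Over any field and for every ordinal $\alpha$, there is a $(B,A)$-bimodule which admits an induction, but none of order at most $\alpha$. One can take for $\oa$ the de Rham algebra of a polynomial algebra, and $E=B=A$.
\end{theorem}

\begin{proof}
Choose a cardinal $\kappa$ carrying no $\alpha$-tree. Let $A=k[x_i\;|\;i<\kappa]$ with its de Rham calculus, so that $\oan 1$ is free on the $dx_i$. Put
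$$
z_i=1\ot x_i-x_i\ot1,\qquad P=(A\ot A)/(z_i^2\;|\;i<\kappa).
$$
As a right $A$-module, $P$ is free on the products $z_S=\prod_{i\in S}z_i$ over finite sets $S$. The ideal $N$ generated by the $z_i$ is nil. Let $B=A$, $\obn 1=N$, $db=1\ot b-b\ot1$, and $\obn n=0$ for $n\geq2$. Take $E=A$, so that $\obn 1\ot_BE=N$. In the rest of the proof $dx_i$ always denotes the element of $\oan 1$.

By construction $TN\subseteq TP$. The commutative algebra $P$ acts on $TP$ by functoriality, and this action is denoted by a dot. Define $\delta_j(t)=(1\ot x_j)\cdot t-tx_j$. The maps $\delta_j:TP\to TP$ are right $A$-linear and commute with the action of $P$. By \eqref{eq.action},
\begin{equation}\label{eq.delta}
\delta_j(v+\nabla(f))=\nabla(\delta_j\circ f)+f(dx_j).
\end{equation}
An $A$-linear map $D:A\to TN$ is determined by $u=1-D(1)\in1+TN$. Condition \eqref{eq.D} says that $ub=(b\ot1)\cdot u$ for all $b$. It suffices to check this on the generators $x_j$, so \eqref{eq.D} is equivalent to
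\begin{equation}\label{eq.u}
\delta_j(u)=z_j\cdot u,\qquad j<\kappa.
\end{equation}

{\em Existence.} Define $u_\beta\in TP$, for $\beta\leq\kappa$, recursively by
$$
u_\beta=1+\nabla(f_\beta),\qquad f_\beta(dx_i)=
\begin{cases}z_i\cdot u_i,& i<\beta,\\ 0,& i\geq\beta.\end{cases}
$$
Since $z_i\cdot TP\subseteq TN$, we have $u_\beta\in1+TN$. We show by induction on $\beta$ that $\delta_j(u_\beta)$ is $z_j\cdot u_\beta$ for $j<\beta$, and is zero for $j\geq\beta$.

If $j\geq\beta$, both terms in \eqref{eq.delta} vanish. Let $j<\beta$. Then $\delta_j\circ f_\beta$ sends $dx_i$ to $z_jz_i\cdot u_i$ for $j<i<\beta$, and to zero otherwise. Next, $f_\beta(dx_j)=z_j+\nabla(z_j\cdot f_j)$, where $z_j\cdot f_j$ sends $dx_i$ to $z_jz_i\cdot u_i$ for $i<j$, and to zero otherwise. As $z_j^2=0$, it follows that $\delta_j\circ f_\beta+z_j\cdot f_j=z_j\cdot f_\beta$. Hence
$$
\delta_j(u_\beta)=z_j+\nabla(z_j\cdot f_\beta)=z_j\cdot u_\beta.
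$$
In particular $u_\kappa$ solves \eqref{eq.u}, so $E$ admits an induction.

{\em Lower bound.} Suppose that $u\in1+T_\alpha N$ solves \eqref{eq.u}. Define $k$-linear operators on $TP$ by $\pi_i(v+\nabla(f))=f(dx_i)$. For a word $w=i_1\cdots i_m$, put $\pi_w=\pi_{i_m}\circ\cdots\circ\pi_{i_1}$. Equation \eqref{eq.delta} gives
$$
\eps\circ\delta_j=\eps\circ\pi_j,\qquad \pi_i\circ\delta_j=\delta_j\circ\pi_i+\pi_i\circ\pi_j.
$$
Thus $\eps\circ\pi_w\circ\delta_j$ is the sum of the $\eps\circ\pi_{w'}$, where $w'$ arises by inserting $j$ in $w$ at each of the $m+1$ positions. For a set $S=\{j_1,\ldots,j_m\}$ of $m$ elements, this and \eqref{eq.u} yield
$$
z_S\,\eps(u)=\eps(\delta_{j_1}\cdots\delta_{j_m}(u))=\sum_w\eps(\pi_w(u)),
$$
where $w$ runs through the orderings of $S$. The left side is non-zero, because $\eps(u)\in1+N$ is invertible.

Hence $W=\{w\;|\;\pi_w(u)\neq0\}$ lists every finite subset of $\kappa$. It is closed under initial segments. Let $r(w)\leq\alpha$ be the order of $\pi_w(u)$ in $TP$. Since $\pi_i(T_\beta P)\subseteq T_{<\beta}P$, we have $r(wi)<r(w)$ whenever $wi\in W$. So $(W,r)$ is an $\alpha$-tree on $\kappa$, a contradiction.
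\end{proof}

\section{Curvature and flatness of induced hom-connections}

\begin{statement}\label{curv}
Let $D$ be a generalised bimodule connection on $E$, and write $N_n=\obn n\ot_BE$. Left multiplication by $\omega\in\obn n$ is an $A$-linear map $N_1\to N_{n+1}$, and hence acts as a map $TN_1\to TN_{n+1}$. By \eqref{eq.D} and the Leibniz rule for $d$, there are well-defined $A$-linear maps
$$
D^n:N_n\to TN_{n+1},\qquad \omega\ot_Be\mapsto d\omega\ot_Be+(-1)^n\omega D(e).
$$
The {\em curvature} of $D$ is the $A$-linear map $R=\widehat{D^1}\circ D:E\to TN_2$.

The maps $\nabla^n=\eps\circ D^n$ are the usual extensions of the underlying connection $\nabla^0$ to higher forms. By \eqref{eq.hat}, $\eps\circ\widehat{D^1}=\nabla^1\circ\eps$. Therefore
\begin{equation}\label{eq.epsR}
\eps\circ R=\nabla^1\circ\nabla^0,
\end{equation}
which is the curvature of $\nabla^0$.
\medskip

\noindent{\bf Proposition.} {\em For any hom-connection $(M,\nabla_0)$, the extensions of $\nabla_0^D$ to higher forms and its curvature are
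$$
\nabla_n^D(f)=(-1)^{n+1}\widehat f\circ D^n,\qquad F^D(f)=-\widehat f\circ R.
$$}

\begin{proof}
By \eqref{eq.higher} and \ref{functor}, for $f\in\rhom A{N_{n+1}}M$,
\begin{align*}
\nabla^D_n(f)(\omega\ot_Be)&=-\widehat f(\omega D(e))+(-1)^{n+1}f(d\omega\ot_Be)\\
&=(-1)^{n+1}\widehat f(D^n(\omega\ot_Be)).
\end{align*}
For $n=1$, the morphism extending $\nabla_1^D(f)=\widehat f\circ D^1$ is $\widehat f\circ\widehat{D^1}$. This gives the formula for $F^D$.
\end{proof}
\end{statement}

\begin{statement}\label{thm.flat}
In two situations the preservation of flatness depends only on $\nabla^0$. Recall that $\oan 1$ is {\em dense} if it is spanned by the forms $da\,a'$. In that case $\oan 2$ is its {\em maximal prolongation} if $\mu$ is surjective and $\ker\mu$ consists of the sums $\sum_ida_i\ot_Ada'_i$ such that $\sum_ida_i\,a'_i=0$.

Case (a) below is the counterpart for hom-connections of results on ordinary connections in \cite[Section~2.3]{BegBrz:ser} and \cite[Lemma~5.3]{BegMaj:bia}. Case (b) rests on the classical passage from flat right connections to right $\cD$-modules; cf.\ \cite{Man:gau}, \cite{Sai:ind}.
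\medskip

\noindent{\bf Theorem.} {\em If the induction defined by $D$ sends flat hom-connections to flat ones, then the underlying connection $\nabla^0$ is flat. The converse holds, for arbitrary $\ob$ and $E$, in each of the following cases:
\begin{blist}
\item $D$ has order at most one, $\oan 1$ is dense, and $\oan 2$ is its maximal prolongation;
\item $D$ has any order, $k$ has characteristic zero, and $\oa$ is the de Rham algebra of a smooth affine variety.
\end{blist}}

\begin{proof}
By \eqref{eq.rho} and \eqref{eq.epsR}, $\rho(R(e))(a)=\nabla^1(\nabla^0(ea))$. So $\nabla^0$ is flat if and only if $\rho\circ R=0$. For the flat hom-connection $M=\rhom kA{N_2}$, Proposition~\ref{curv} gives $F^D(\iota)=-\rho\circ R$. This proves the first assertion.

For the converse, write $N=N_2$ and $t=R(e)$, so that $\rho(t)=0$. We must show that $\widehat f(t)=0$ for every $A$-linear map $f$ from $N$ to a flat hom-connection $M$.

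(a) Both $D$ and $D^1$ take values of order at most one, so $t\in T_2N$ by \eqref{eq.hat}. Write $t=v+\nabla(h)$, where $h:\oan 1\to T_1N$ corresponds to $(p,q)$ as in \ref{first}. Then
$$
0=\eps(ta)=va-p(da),
$$
for all $a$. Hence $v=0$ and $p(da)=0$. Now \eqref{eq.pq} gives
$$
p(da\,a')=-q(da\ot_Ada').
$$
It follows that $q$ vanishes on $\ker\mu$, so $q=g\circ\mu$ for some $g\in\rhom A{\oan 2}N$. The same equality and density give $p=g\circ d$. By \ref{first}, $h=\nabla_1(g)$, that is, $t$ is the value at $g$ of the curvature of $TN$. Consequently $\widehat f(t)=F(f\circ g)=0$.

(b) We use two standard facts about the algebra $\cD$ of differential operators on $A$; see \cite[Chapter~15]{McCRob:noe} and \cite[\S\S16--17]{Gro:ega}. First, $\cD$ is generated by the algebra $A$ and the left $A$-module of vector fields, subject only to the further relations $Xa-aX=X(a)$ and $XY-YX=[X,Y]$. Second, the $A$-modules $(A\ot A)/I^{n+1}$ are finitely generated and projective. The latter implies that the map
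\begin{equation}\label{eq.inj}
N\ot_A\cD\to\rhom kAN,\qquad v\ot_AL\mapsto[a\mapsto vL(a)],
\end{equation}
is an isomorphism onto $\bigcup_nQ_nN$.

For a hom-connection $M$ and a vector field $X$, put $\nabla_X(m)=\nabla_0(\omega\mapsto mX(\omega))$. Then
$$
\nabla_{aX}(m)=\nabla_X(ma)=\nabla_X(m)a+mX(a).
$$
For $g(\omega\omega')=m(X(\omega)Y(\omega')-Y(\omega)X(\omega'))$, equation \eqref{eq.higher} and Cartan's formula for $d\omega$ give
$$
\nabla_1(g)(\omega)=\nabla_Y(m)X(\omega)-\nabla_X(m)Y(\omega)-m\,[X,Y](\omega).
$$
Hence $F(g)=([\nabla_X,\nabla_Y]-\nabla_{[X,Y]})(m)$. A flat $M$ is therefore a right $\cD$-module with $mX=-\nabla_X(m)$. For $M=\rhom kAN$ this action is composition of operators.

Since $\oan 1$ is finitely generated and projective, $t$ is a finite sum of elements $\nabla_{X_1}\cdots\nabla_{X_l}(v)$ with $v\in N$. Fix such an expression, and let $\bar t\in N\ot_A\cD$ be the corresponding sum of the $(-1)^lv\ot_AX_l\cdots X_1$. For every flat $M$, the element $\widehat f(t)$ is the image of $\bar t$ under $v\ot_AL\mapsto f(v)L$. For $f=\iota$ this map is the injection \eqref{eq.inj}, so $\rho(t)=0$ forces $\bar t=0$. Thus $\widehat f(t)=0$ for all $f$.
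\end{proof}
\end{statement}

\begin{example}
The restriction on the order in Theorem~\ref{thm.flat}(a) cannot be omitted. Take $A=\C[u,u^{-1}]$ with the calculus $\oan 1=du\,A$, $u\,du=q\,du\,u$, of \cite[Example~2.6]{Brz:con}, where $q$ is a primitive cube root of unity. The maximal prolongation has $(1+q)du\,du=0$. Thus $\oan 2=0$, and every hom-connection is flat.

On any hom-connection put $\delta(m)=\nabla_0(du\,a\mapsto ma)$. The Leibniz rule gives $q\delta(mu)=\delta(m)u+m$, and hence
$$
q^3\delta^3(mu)=\delta^3(m)u+(1+q+q^2)\delta^2(m).
$$
So $\delta^3$ is $A$-linear. It commutes with morphisms, and it is injective on free hom-connections by \eqref{eq.dec}.

Let $B=\C[y_1,y_2]$ with its de Rham calculus, $E=B\ot A$ and $\gamma=y_1dy_2$. Then
$$
D(b\ot a)=db\ot a+\delta^3(b\gamma\ot a)
$$
is a generalised bimodule connection of order three. Its underlying connection $d\ot\id$ is flat. However, since $\gamma^2=0$,
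$$
R(1\ot1)=\delta^3(d\gamma\ot1)\neq0.
$$
By Proposition~\ref{curv}, the hom-connection induced from the flat hom-connection $TN_2$ is not flat.
\end{example}

\end{document}
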